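\documentclass[onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,booktabs}
\usepackage[noadjust]{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Capacities of Contextual Deletion Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The contextual deletion channel models a synchronization error of nanopore sequencers: the symbol that follows a run of length at least $k$ is deleted with probability $p$. Chen, Milenkovic, Ribeiro, and Sima asked for its capacity as a function of $k$ and $p$, and gave bounds for the binary channel with $p=1$. We determine the capacity exactly in three settings. a) Over an alphabet of size $q\geq 3$, for every $k\geq 2$ and every $p\geq q/(2q-2)$, the capacity is $\log(1/z)$, where $qz-1=(q-1)z^k(1-2^{-h(p)}z^p)$ and $h$ is the binary entropy function. For the DNA alphabet this covers all $p\geq 2/3$. b) If $q\geq 3$ or $k$ is odd, the zero-error capacity for an unlimited number of contextual deletions is $\log(1/z_0)$, where $(qz_0-1)(1+z_0)=(q-1)z_0^k$. It equals the minimum over $p$ of the Shannon capacity, and it is attained by efficient codes. c) For the binary channel with $p=1$ and every $k\geq 2$, the capacity is given by a root of an explicit polynomial. The formula in a) is an upper bound for all parameters, and for fixed $q$ its error is $O(q^{-2k})$ uniformly in $p$. We prove that it is not tight for $0<p\leq 1/2$, where the exact capacity remains open.
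\end{abstract}

\section{Introduction}\label{sec:intro}

A deletion removes a symbol and leaves no record of where that symbol was. This makes the capacity of deletion channels notoriously hard to compute. Dobrushin~\cite{Dob67} expressed it as a limit of finite-length optimization problems, but for the i.i.d.\ deletion channel the limit has not been evaluated at any deletion probability strictly between $0$ and $1$. See~\cite{CR21} for a survey and~\cite{Pap26} for recent numerical bounds.

In DNA-based data storage with nanopore readouts, deletions also depend on the stored sequence. They are more likely after long runs of one nucleotide~\cite{YGM17}. Chen, Milenkovic, Ribeiro, and Sima~\cite{CMRS26} isolated this effect in the \emph{contextual deletion channel}. They posed the problem of finding its capacity as a function of the runlength threshold and the deletion probability. They also observed that the problem is nontrivial even when the deletion probability is one, and obtained upper and lower bounds for that case over the binary alphabet.

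The contextual channel has the features that usually rule out exact answers. The receiver cannot see whether a deletion has occurred, whole runs can disappear, and neighboring runs can merge. We show that its capacity nevertheless has a closed form for a wide range of parameters.

\subsection{The Model}

We use the model of~\cite{CMRS26} over the alphabet $\Sigma=\{0,\ldots,q-1\}$. Throughout, $q\geq 2$ and $k\geq 2$ are integers, logarithms are to base $2$, and $h(p)=-p\log p-(1-p)\log(1-p)$.

A \emph{run} is a maximal substring of equal symbols. It is \emph{long} if its length is at least $k$, \emph{short} otherwise, and a \emph{singleton} if its length is $1$. A position of a string $\bx$ is \emph{deletable} if it starts a run and the preceding run of $\bx$ is long. We write $L(\bx)$ for the number of deletable positions. Thus $L(\bx)$ counts the long runs of $\bx$ other than its last run.

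\begin{definition}[Contextual deletion channel]
On input $\bx\in\Sigma^n$, the channel $\fD_{k,p}$ deletes each deletable position of $\bx$ independently with probability $p$. Its \emph{capacity} $C(q,k,p)$ is the supremum of the rates, in bits per input symbol, that are achievable with vanishing average error probability. The channel $\fD_{k,1}$ is called \emph{extremal}.
\end{definition}

\begin{definition}[Zero-error codes]
A code in $\Sigma^n$ \emph{corrects any number of contextual deletions} if no string can be obtained from two distinct codewords by deleting arbitrary sets of their deletable positions. The largest size of such a code is denoted by $A(n)$.
\end{definition}

\subsection{Our contributions}

For $p\in[0,1]$, let $z=z(q,k,p)$ be the solution in $(0,1)$ of
\begin{equation}\label{eq:z}
(q-1)\Bigg(\sum_{s=1}^{k-1}z^s+\theta\sum_{s\geq k}z^s\Bigg)=1,
\qquad\text{where }\theta=2^{-h(p)}z^p.
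\end{equation}
The left-hand side increases from $0$ to $\infty$ on $(0,1)$, so the solution is unique. Summing the series turns \eqref{eq:z} into
\begin{equation}\label{eq:z2}
qz-1=(q-1)z^k(1-\theta).
\end{equation}
In particular, $z\geq 1/q$.

\paragraph{Shannon capacity}
Our main result evaluates the capacity for nonbinary alphabets and large deletion probabilities. It also shows that the range of validity is close to the best possible for this formula.

\begin{theorem}[Exact capacity]\label{thm:main}
For all $q,k\geq 2$ and $p\in[0,1]$ we have $C(q,k,p)\leq\log(1/z)$. Furthermore:
\begin{enumerate}
\item If $q\geq 3$ and $p\geq \frac{1}{1+(q-2)z}$, then $C(q,k,p)=\log(1/z)$. This holds in particular for all $p\geq\frac{q}{2q-2}$.
\item If $0<p<\frac{1}{1+(q-1)z}$, then $C(q,k,p)<\log(1/z)$. This holds in particular for all $0<p\leq\frac12$.
\end{enumerate}
\end{theorem}

For the DNA alphabet, the theorem gives the capacity for every $k\geq 2$ and every $p\geq 2/3$. The function $z$ is real-analytic in $p\in(0,1)$ by the implicit function theorem. The two parts together therefore show that, for $q\geq 3$, the capacity is not real-analytic on $(0,1)$.

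We do not determine the capacity exactly for small $p$. The formula does, however, give the leading term of the rate loss for all $p$ and all alphabets, including the binary one.

\begin{theorem}[All deletion probabilities]\label{thm:allp}
Fix $q\geq 2$. As $k\to\infty$, uniformly in $p\in[0,1]$,
\begin{align*}
C(q,k,p)&=\log(1/z)-O(q^{-2k})\\
&=\log q-(q-1)\big(1-2^{-h(p)}q^{-p}\big)q^{-k}\log e+O(kq^{-2k}).
\end{align*}
\end{theorem}

\paragraph{Any number of worst-case deletions}
Let $z_0$ be the solution in $(0,1)$ of
\begin{equation}\label{eq:z0}
(qz_0-1)(1+z_0)=(q-1)z_0^k,
\end{equation}
and let $p^\star=1/(1+z_0)$. Equation~\eqref{eq:z0} is \eqref{eq:z2} with $\theta=z_0/(1+z_0)$, so its solution is again unique. Since $2^{-h(p^\star)}z_0^{p^\star}=z_0/(1+z_0)$, we have $z(q,k,p^\star)=z_0$.

\begin{theorem}[Zero-error capacity]\label{thm:zero}
Suppose that $q\geq 3$ or that $k$ is odd. There is a constant $c>0$ such that, for all large $n$,
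\[
c\,z_0^{-n}\leq A(n)\leq 2(q+1)\,n\,z_0^{-n}.
\]
The lower bound is attained by explicit codes that can be encoded and decoded in polynomial time. Moreover,
\[
\lim_{n\to\infty}\frac1n\log A(n)=\log(1/z_0)=C(q,k,p^\star)=\min_{p\in[0,1]}C(q,k,p).
\]
\end{theorem}

In other words, an adversary who controls every deletable position does no more harm to the rate than random deletions with probability $p^\star$. The theorem also gives the Shannon capacity of the binary channel at $p^\star$ for odd $k$. For $q=2$ and $k=3$ it is approximately $0.8495$.

\paragraph{The binary extremal channel}
The last result closes the gap between the bounds of~\cite{CMRS26} for every threshold.

\begin{theorem}[Binary extremal channel]\label{thm:binary}
For every $k\geq 2$ we have $C(2,k,1)=\log(1/\zeta)$, where $\zeta$ is the unique root in $(1/2,3/5)$ of
\[
P_k(\zeta)=(1-2\zeta)\big(1-\zeta^{2k-1}-\zeta^{3k}\big)+\zeta^{k+1}\big(1-\zeta^{2k-1}-\zeta^{k+1}\big).
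\]
\end{theorem}

Table~\ref{tab:values} lists some numerical values.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc|ccc}
\toprule
&\multicolumn{3}{c|}{$q=4$}&\multicolumn{3}{c}{$q=2$, $p=1$}\\
$k$&no long runs&zero-error&$p=1$&lower bound~\cite{CMRS26}&Theorem~\ref{thm:binary}&upper bound~\cite{CMRS26}\\
\midrule
2&1.5850&1.7237&1.7546&0.79120&0.79436&0.81283\\
3&1.9227&1.9405&1.9449&0.89295&0.89300&0.89495\\
4&1.9824&1.9860&1.9870&0.94914&0.94914&0.94930\\
\bottomrule
\end{tabular}
\vspace{0.1in}
\caption{Capacities in bits per symbol. The first column of values is the rate of the runlength-limited code that avoids long runs.}
\label{tab:values}
\end{table}

\paragraph{Techniques}
The upper bound assigns to each output $\by$ the weight $z^{|\by|}\theta^{L(\by)}$. It works because the channel cannot create long runs, and it loses nothing on inputs whose long runs all survive as separate long runs. On such inputs the long runs keep the receiver synchronized, and the channel acts independently on the stretches between them. It then remains to find an input distribution that produces the prescribed output weights. This is a linear system on a forest, whose solution is nonnegative in the range of Theorem~\ref{thm:main}. The same forest has a perfect matching, which gives the zero-error code.

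\subsection{Related work}

\paragraph{Context-dependent synchronization errors}
Con and Ribeiro~\cite{CoR25} proved a coding theorem for a general class of channels with input-dependent synchronization errors. As in~\cite{Dob67}, the capacity is characterized as a limit. Chen et al.~\cite{CMRS26} bounded $C(2,k,1)$ by counting strings that avoid finite sets of patterns. They also studied codes for a constant number of contextual deletions with a logarithmic threshold, a regime that we do not consider.

\paragraph{Capacity bounds by duality}
Bounding capacity through an auxiliary output distribution is a classical method~\cite{CK11}, which Cheraghchi~\cite{Che19} developed for deletion-type channels. For sticky channels, in which no run can disappear, Mitzenmacher~\cite{Mit08} reduced the capacity to that of a memoryless channel on runlengths, and Kova\v{c}evi\'c~\cite{Kov26} recently obtained exact capacity results. Our memoryless channel on segments is in the spirit of this reduction. Here it is only available on a subset of the inputs, and the converse has to cover all the others. Spacing out the admissible runlengths, as our code for odd $k$ does, is a familiar idea in zero-error coding for duplication channels~\cite{Kov19}.

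\subsection{Organization}

Section~\ref{sec:upper} proves the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves the first part of that theorem, and Theorem~\ref{thm:allp}. Section~\ref{sec:strict} proves its second part. Theorems~\ref{thm:zero} and~\ref{thm:binary} are proved in Sections~\ref{sec:zero} and~\ref{sec:binary}, respectively.

\section{A capacity upper bound for all deletion probabilities}\label{sec:upper}

\subsection{Two properties of contextual deletions}

Let $\by$ be obtained from $\bx$ by deleting some deletable positions. A run of $\bx$ loses at most its first symbol. It vanishes only if it is a singleton that follows a long run, and that long run does not vanish because $k\geq 2$. Each run of $\by$ is therefore formed from what remains of one or more runs of $\bx$, which we call its \emph{constituents}. Consecutive constituents are separated in $\bx$ by one deleted singleton. Hence every constituent except possibly the last is long in $\bx$.

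\begin{lemma}\label{lem:basic}
Distinct sets of deletable positions of $\bx$ give distinct outputs, and every output $\by$ satisfies $L(\by)\leq L(\bx)$.
\end{lemma}

\begin{proof}
Given two distinct sets, let $j$ be the largest position that belongs to exactly one of them. Both outputs end with the same string $\bv$, made of the surviving symbols after position $j$. In one output $\bv$ is preceded by $x_j$. In the other it is preceded by $x_{j-1}$, since position $j-1$ ends a long run and is not deletable. As $x_j\neq x_{j-1}$, the outputs differ.

For the second claim, map each long run of $\by$ other than the last run to its first constituent. This constituent is long in $\bx$ and is not the last run of $\bx$, and the map is injective.
\end{proof}

\subsection{The output weights}

Let $z$ and $\theta$ be as in \eqref{eq:z}, and note that $0<\theta\leq 1$. By \eqref{eq:z},
\[
\rho(s)=\begin{cases}(q-1)z^s,&1\leq s<k,\\(q-1)\theta z^s,&s\geq k,\end{cases}
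\]
is a probability distribution. The \emph{run process} generates runs whose lengths are i.i.d.\ with law $\rho$. The letter of each run is uniform among the $q-1$ letters that differ from the previous one. We give a string $\by$ the weight
\[
w(\by)=z^{|\by|}\theta^{L(\by)}.
\]
There are $q(q-1)^{r-1}$ strings with runlengths $s_1,\ldots,s_r$, and each has weight at most $\theta^{-1}\prod_i\rho(s_i)/(q-1)^r$. So the strings of length $m\geq 1$ have total weight at most $2/\theta$ times the probability that a run of the process ends at time $m$. Therefore
\begin{equation}\label{eq:total}
\sum_{1\leq|\by|\leq n}w(\by)\leq 2n/\theta.
\end{equation}

Let $W(\by|\bx)$ denote the transition probabilities of $\fD_{k,p}$, and let $Y$ be the output on input $\bx\in\Sigma^n$. For the $i$th deletable position, set $\xi_i=\log(pz/\theta)$ if it is deleted and $\xi_i=\log((1-p)/\theta)$ otherwise. The $\xi_i$ are i.i.d.\ and bounded, and the choice of $\theta$ gives
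\[
\E\,\xi_i=-h(p)+p\log z-\log\theta=0.
\]
By Lemma~\ref{lem:basic}, an output produced by $d$ deletions has probability exactly $p^d(1-p)^{L(\bx)-d}$. Hence
\begin{equation}\label{eq:density}
\log\frac{W(Y|\bx)}{w(Y)}=n\log\frac1z+\sum_{i=1}^{L(\bx)}\xi_i-\big(L(\bx)-L(Y)\big)\log\frac1\theta,
\end{equation}
where the subtracted term is nonnegative.

\begin{proposition}\label{prop:upper}
At any rate above $\log(1/z)$, the probability of correct decoding tends to zero. In particular, $C(q,k,p)\leq\log(1/z)$.
\end{proposition}

\begin{proof}
Consider a code with $M$ codewords and fix $\delta>0$. By Chebyshev's inequality, $\sum_i\xi_i>\delta n$ has probability $O(1/n)$, uniformly in the codeword. Outside this event, \eqref{eq:density} gives $W(Y|\bx)\leq z^{-n}2^{\delta n}w(Y)$. The decoding regions are disjoint, so by \eqref{eq:total} the average probability of correct decoding is at most $O(1/n)+2nz^{-n}2^{\delta n}/(\theta M)$.
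\end{proof}

\section{Input distributions that attain the bound}\label{sec:lower}

\subsection{A memoryless channel on segments}

We cut strings at the start of each long run, and shift the alphabet so that this run consists of zeros.

\begin{definition}[Segments]
A \emph{segment} is a triple $x=(\ell,\bu,c)$, where $\ell\geq k$, $c\in\Sigma$, and $\bu$ is a possibly empty string with no long run. We require that, in the string $0^\ell\bu c$, the first run has length $\ell$ and the last run has length $1$. The \emph{length} of the segment is $|x|=\ell+|\bu|$.
\end{definition}

The letter $c$ specifies the next long run. To write segments $x_1,\ldots,x_N$ as a string, we add $c_1+\cdots+c_{i-1}$ modulo $q$ to every letter of $0^{\ell_i}\bu_i$ and concatenate the results. We then append a \emph{closing run} of $k$ copies of $c_1+\cdots+c_N$. The segments can be read off from the string.

Define
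\[
\nu(x)=\theta z^{|x|}.
\]
This is the law of a segment of the run process. Indeed, a long run has length $\ell$ with probability $(1-z)z^{\ell-k}$. A specified short run of length $s$ comes next with probability $z^s$, and a long run with a specified letter comes next with probability $\theta z^k/(1-z)$. Thus $\nu$ is a probability distribution with finite mean length.

A segment is \emph{safe} if $|\bu|\geq 2$, or if $|\bu|=1$ and $c\neq 0$. For a safe segment $x$, let $Tx$ be the segment obtained by deleting the first letter of $\bu$ and absorbing any zeros that are now leading into the long run. Then $|Tx|=|x|-1$.

When a string is made of safe segments, no long run is shortened, no two long runs merge, and no new long run appears. The channel therefore acts independently on the segments, through the transition law
\[
V(x|x)=1-p,\qquad V(Tx|x)=p,
\]
and the receiver can identify the output segments.

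\begin{lemma}\label{lem:coding}
Let $\mu\geq 0$ be a function on segments that is supported on safe segments and has total mass $\gamma>0$. Suppose that, for every segment $y$,
\begin{equation}\label{eq:dominate}
(1-p)\mu(y)+p\sum_{x:\,Tx=y}\mu(x)\leq\nu(y).
\end{equation}
Let $\lambda$ be the mean length of a segment drawn from $\mu/\gamma$. Then
\[
C(q,k,p)\geq\log\frac1z-\frac1\lambda\log\frac1\gamma.
\]
\end{lemma}

\begin{proof}
The output law of $V$ under the input law $\mu/\gamma$ is at most $\nu/\gamma$ pointwise. In particular, $\lambda<\infty$. For every safe $x$,
\begin{equation}\label{eq:tight}
\sum_yV(y|x)\log\frac{V(y|x)}{\nu(y)}=-h(p)-\log\theta-(|x|-p)\log z=|x|\log\frac1z.
\end{equation}

Fix $\delta>0$ and let $N=\lfloor(n-k)/(\lambda+\delta)\rfloor$. Each of $M$ codewords consists of $N$ independent segments drawn from $\mu/\gamma$. We write it as a string and pad it to length $n$ with letters that each differ from their predecessor. If the string is too long, we send an arbitrary string and count an error. By the law of large numbers this has probability $o(1)$. The padding does not affect the first $N$ output segments $Y_1,\ldots,Y_N$.

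The decoder looks for a unique codeword $(X_1,\ldots,X_N)$ with
\[
\prod_{i=1}^N\frac{V(Y_i|X_i)}{\nu(Y_i)}>2^{N(\lambda\log(1/z)-\delta)}.
\]
The transmitted codeword passes this test with probability $1-o(1)$, by \eqref{eq:tight} and the law of large numbers. For any other codeword, the conditional expectation of the product given the output is at most $\gamma^{-N}$. By Markov's inequality and a union bound, the error probability vanishes if
\[
\log M\leq N\big(\lambda\log(1/z)-\log(1/\gamma)-2\delta\big).
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{The exact capacity for $q\geq 3$}\label{sec:exact}

For a segment $y=(\ell,\bu,c)$, write $\bv=\bu cc$ for the letters that follow its long run. Note that $v_1\neq 0$. The \emph{level} $j(y)$ is the largest $j\geq 0$ such that $v_1\cdots v_{j+1}$ contains no zero and no two equal adjacent letters. Since $\bv$ ends with $cc$, we have $j(y)\leq|\bu|$. Levels have two properties, both immediate from the definition.
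\begin{enumerate}
\item A segment $x$ of level $j\geq 1$ is safe. The segment $Tx$ is obtained by removing the singleton $v_1$, no zeros are absorbed, and $j(Tx)=j-1$.
\item Every segment $y=(\ell,\bu,c)$ is the image under $T$ of exactly $q-2$ segments of positive level. They are the segments $(\ell,b\bu,c)$ with $b\notin\{0,v_1\}$.
\end{enumerate}
So the segments form a forest in which every vertex has $q-2$ children, and the level is the depth.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, part 1]
Put
\[
\tau=\frac{1-p}{p(q-2)z},\qquad m_j=\frac{1-(-\tau)^j}{1-p+p(q-2)z},\qquad\mu(x)=m_{j(x)}\,\nu(x),
\]
with the convention $0^0=1$. The hypothesis on $p$ says that $\tau\leq 1$, so $\mu\geq 0$. Since $m_0=0$, the function $\mu$ is supported on safe segments. Each child of $y$ has $\nu$-mass $z\nu(y)$. Hence, for $y$ of level $j$, the left-hand side of \eqref{eq:dominate} is
\[
\nu(y)\big((1-p)m_j+p(q-2)z\,m_{j+1}\big)=\nu(y).
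\]
Summing over $y$ gives $\gamma=1$. Lemma~\ref{lem:coding} and Proposition~\ref{prop:upper} now give $C(q,k,p)=\log(1/z)$. Finally, $z\geq 1/q$ implies $1/(1+(q-2)z)\leq q/(2q-2)$.
\end{IEEEproof}

\subsection{All deletion probabilities}

For general $p$ we use every safe segment, with a weight that depends on the length of its long run.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:allp}]
All implied constants depend only on $q$. For $k\geq 3$, equation~\eqref{eq:z} gives $z+z^2\leq 1$, so $z<0.62$. Then \eqref{eq:z2} gives $(qz)^k\leq(1+(q-1)0.62^k)^k=O(1)$. Thus $z^k=O(q^{-k})$, and a second use of \eqref{eq:z2} gives $qz=1+O(q^{-k})$. Substituting $z^k=q^{-k}(1+O(kq^{-k}))$ and $\theta=2^{-h(p)}q^{-p}(1+O(q^{-k}))$ into \eqref{eq:z2} yields the stated expansion of $\log(1/z)$. It remains to prove that $C(q,k,p)\geq\log(1/z)-O(q^{-2k})$.

Let $\beta=(q-1)z$, and for $a\geq 0$ set
\[
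g_a=\frac{1}{1-p+p\beta}\left(\frac{1-p}{1-p+p\beta}\right)^a.
\]
Summing a geometric series shows that
\begin{equation}\label{eq:ga}
(1-p)g_a+p\beta\,(g_0+\cdots+g_a)=1.
\end{equation}
For safe $x=(\ell,\bu,c)$ let $\mu(x)=g_{\ell-k}\,\nu(x)$, and let $\mu$ vanish on the other segments.

Every $T$-preimage of $y=(\ell,\bu,c)$ has the form $(\ell',b\,0^{\ell-\ell'}\bu,c)$ with $k\leq\ell'\leq\ell$ and $b\neq 0$. So \eqref{eq:ga} implies \eqref{eq:dominate}. Equality holds if $y$ and all these triples are safe segments. This is the case when $\ell<2k$, $|\bu|\geq 2$, and the first run of $\bu$ has length at most $k-2$.

Let $\eta=(q-1)\theta z^k/(1-z)=O(q^{-k})$ be the probability that a run of the run process is long. Under $\nu$, the three conditions above fail with probability at most $z^k$, $2\eta$, and $(q-1)z^{k-1}$, respectively. Therefore $\gamma\geq 1-O(q^{-k})$, and we may assume that $\gamma\geq 1/2$.

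Under $\nu$, the number of runs of $\bu$ takes each value with probability at most $\eta$. Hence the segments of length at most $1/(4\eta)$ have $\nu$-mass at most $1/4$. The output law is at most $2\nu$, so an output segment is longer than $1/(4\eta)$ with probability at least $1/2$. It follows that $\lambda\geq 1/(8\eta)$. The loss in Lemma~\ref{lem:coding} is thus at most $8\eta\log(1/\gamma)=O(q^{-2k})$.
\end{IEEEproof}

\section{The bound is strict for small deletion probabilities}\label{sec:strict}

The run process sometimes produces two consecutive runs of length $k$. An input that contains this pattern makes the subtracted term in \eqref{eq:density} positive on average, so a code that attains the upper bound must create the pattern by deletions. For small $p$ it cannot do so often enough. We make this precise by perturbing the weights.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, part 2]
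Let $t=p/(1-p)$, so that the hypothesis reads $0<t(q-1)z<1$. It holds for $0<p\leq 1/2$ because $(q-1)z=\rho(1)<1$.

Let $N_0(\by)$ count the runs of $\by$ of length $k$ that are followed by a run of length $k$. Let $N_1(\by)$ count the runs $a^k$ that are followed either by a run of length $k+1$, or by a singleton and then a run $b^k$ with $b\neq a$. Put $\Phi=N_0-tN_1$. For an input $\bx$, let $B$ be the number of runs of length $k$ that follow a long run and are not the last run. We claim that
\begin{equation}\label{eq:two}
\E\big[L(\bx)-L(Y)\big]\geq p(1-p)B
\qquad\text{and}\qquad
\E\,\Phi(Y)\leq 2B+1.
\end{equation}

For the first inequality, consider a run counted by $B$. With probability $p(1-p)$, its first symbol is deleted and the symbol following the run is not. It then becomes a short run of $Y$, and the injection in the proof of Lemma~\ref{lem:basic} misses it.

For the second inequality, consider consecutive runs $R,R'$ of $Y$, both of length $k$. Let $Q$ be the first constituent of $R$, which is long in $\bx$. There are three cases.
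\begin{itemize}
\item $R$ has several constituents. Then $Q$ has length $k$ and has lost its first symbol, so it is counted by $B$. This accounts for at most $B$ pairs.
\item $Q$ is the only constituent, and the symbol after $Q$ is not deleted. The first constituent of $R'$ is then intact. If it merged with another run, it would be long and $R'$ would be longer than $k$. So it has length exactly $k$, and it is either counted by $B$ or the last run of $\bx$. This accounts for at most $B+1$ pairs.
\item $Q$ is the only constituent, and the symbol after $Q$ is deleted. Restoring this symbol gives an output in which $R$ is counted by $N_1$. For fixed $Q$, this operation is injective on deletion sets and divides their probability by $t$. So the expected number of these pairs is at most $t\,\E N_1(Y)$.
\end{itemize}
This proves \eqref{eq:two}.

Now let $w_\eps(\by)=w(\by)2^{-\eps\Phi(\by)}$, where $0<2\eps\leq p(1-p)\log(1/\theta)$. Taking expectations in \eqref{eq:density} and using \eqref{eq:two} gives, for every $\bx\in\Sigma^n$,
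\begin{equation}\label{eq:pert}
\E\log\frac{W(Y|\bx)}{w_\eps(Y)}\leq n\log\frac1z+\eps.
\end{equation}

We next bound the total weight. In the run process, let $s_i$ be the length of the $i$th run and let $\varphi_i$ be its contribution to $\Phi$. Then
\[
\E\,\varphi_i=\rho(k)^2-t\rho(k)\Big(\rho(k+1)+\tfrac{q-2}{q-1}\rho(1)\rho(k)\Big)=\rho(k)^2\big(1-t(q-1)z\big)>0.
\]
The variable $\varphi_i$ is bounded and $s_i$ has a geometric tail. We may therefore choose first $\eps$, and then $\sigma>0$, so small that $\E\,2^{3(\sigma s_i-\eps\varphi_i)}\leq 1$. The pair $(s_i,\varphi_i)$ depends only on the lengths and letter differences of three consecutive runs, so pairs whose indices are congruent modulo $3$ are independent. H\"older's inequality gives $\E\,2^{\sum_{i\leq r}(\sigma s_i-\eps\varphi_i)}\leq 1$ for every $r$.

The value of $\Phi$ on the string formed by the first $r$ runs is $\sum_{i\leq r}\varphi_i+O(1)$. Arguing as for \eqref{eq:total}, we obtain
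\[
\sum_{|\by|=m}w_\eps(\by)\leq O(1)\sum_{r=1}^m\E\Big[\mathbf{1}\{s_1+\cdots+s_r=m\}\,2^{-\eps\sum_{i\leq r}\varphi_i}\Big]=O\big(m2^{-\sigma m}\big).
\]
Every output has length between $n/2$ and $n$, so the possible outputs have total weight $Z=O(n^22^{-\sigma n/2})$. Use $w_\eps/Z$ as an auxiliary output distribution. By \eqref{eq:pert}, every input distribution has mutual information at most $n\log(1/z)+\eps+\log Z$. Fano's inequality gives $C(q,k,p)\leq\log(1/z)-\sigma/2$.
\end{IEEEproof}

\section{Codes correcting any number of contextual deletions}\label{sec:zero}

In this section we prove Theorem~\ref{thm:zero}. We take $p=p^\star$, so that $z=z_0$ and $\theta=z/(1+z)$. The identity that we use throughout is
\begin{equation}\label{eq:pair}
\theta\,(z^s+z^{s-1})=z^s.
\end{equation}
We also use the renewal theorem~\cite[Ch.~XIII]{Fel68}. It states that if i.i.d.\ positive integer increments have finite mean and their support has greatest common divisor $1$, then the probability that some partial sum equals $n$ tends to a positive limit.

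\subsection{The upper bound}

By Lemma~\ref{lem:basic} and \eqref{eq:pair}, the outputs of any $\bx\in\Sigma^n$ have total weight at least
\[
\sum_{d=0}^{L(\bx)}\binom{L(\bx)}{d}z^{n-d}\theta^{L(\bx)}=z^n.
\]
The output sets of distinct codewords are disjoint, so \eqref{eq:total} gives $A(n)\leq 2nz^{-n}/\theta$. Since $z\geq 1/q$, we have $1/\theta\leq q+1$.

\subsection{The code for $q\geq 3$}

For each letter $b\neq 0$, fix a letter $f(b)\notin\{0,b\}$. For a segment $y=(\ell,\bu,c)$, with $v_1$ as in Section~\ref{sec:exact}, define its \emph{preferred child} by
\[
Iy=(\ell,f(v_1)\bu,c).
\]
The map $I$ is injective, it increases the length by one, and $TIy=y$. Hence every segment can be written in exactly one way as $I^iy$, where $y$ is not in the image of $I$. Let $\cZ$ be the set of segments for which $i$ is odd.

The segments in $\cZ$ are safe, and the pairs $\{x,Tx\}$ with $x\in\cZ$ partition the set of all segments. By \eqref{eq:pair},
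\begin{equation}\label{eq:kraft}
\sum_{x\in\cZ}z^{|x|}=\sum_{x\in\cZ}\big(\nu(x)+\nu(Tx)\big)=1.
\end{equation}

The code consists of all strings of length $n$ obtained by writing a sequence of segments from $\cZ$, including the closing run. The decoder splits the output into segments. It keeps those that lie in $\cZ$ and applies $I$ to the others. This recovers the codeword after any set of deletions.

By \eqref{eq:kraft}, the numbers $z^{|x|}$ form a probability distribution on $\cZ$. Its mean length is finite. Its lengths have greatest common divisor $1$, since membership in $\cZ$ does not depend on $\ell$. Every sequence of total length $n-k$ has probability $z^{n-k}$, so the renewal theorem shows that the code has size $\Theta(z^{-n})$.

\subsection{The code for odd $k$}

Let the code consist of all strings of length $n$ in which every run that follows a long run has even length. No run can vanish. The decoder proceeds from left to right, and after each long input run it rounds the next runlength up to an even number.

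To count the codewords, consider the following source of runs. At the start and after a short run, the next length has law $\rho$. After a long run, the next length is even and equals $s$ with probability $\rho(s)/\theta$. Letters are chosen as in the run process. Since $k$ is odd, an even $s$ and $s-1$ are either both long or both short. Then \eqref{eq:pair} gives $\rho(s)/\theta=\rho(s)+\rho(s-1)$, so these probabilities sum to $1$.

Each long run contributes a factor $\theta$, which the next run cancels. Hence, for a fixed first letter, each sequence of runs of total length $n$ that the source can produce and that ends with a short run has probability $(q-1)z^n$. The times at which short runs end form a renewal process. Its increments have finite mean because $k\geq 3$ makes the length $2$ short, and the increment $1$ has positive probability. The renewal theorem gives $\Omega(z^{-n})$ codewords.

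\subsection{Completing the proof}

Each of the two codes is the set of length-$n$ strings accepted by a finite automaton that does not depend on $n$. For the first code, the automaton stores the current runlength capped at $k+1$, the letter of the latest long run, the previous letter, and the state of the computation of the parity of $i$. Codewords can therefore be ranked and unranked in polynomial time by dynamic programming~\cite{GS85}, the encoding method also used in~\cite{CMRS26}.

Finally, these codes have no decoding errors on $\fD_{k,p}$ for any $p$, so $C(q,k,p)\geq\log(1/z_0)$ for all $p$. Proposition~\ref{prop:upper} gives the reverse inequality at $p=p^\star$. This proves Theorem~\ref{thm:zero}.

\begin{remark}
The upper bound on $A(n)$ also holds when $q=2$ and $k$ is even. We do not determine the zero-error capacity in that case.
\end{remark}

\section{The capacity of the binary extremal channel}\label{sec:binary}

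We now let $q=2$ and $p=1$, and prove Theorem~\ref{thm:binary}. The channel is deterministic, so its capacity is the exponential growth rate of the number $a_n$ of distinct outputs of inputs of length $n$. Instead of selecting inputs by forbidden patterns as in~\cite{CMRS26}, we compute the length of a shortest preimage of each output, up to an additive constant.

\subsection{Shortest preimages}

Consider an automaton with states $\sN$ and $\sD$ that starts in $\sN$ and reads the runlengths of a string $\by$. On reading $s$, it sets $s'=s$ in state $\sN$ and $s'=s+1$ in state $\sD$. It then moves as follows:
\begin{itemize}
\item if $s'<k$, to $\sN$ at cost $0$;
\item if $s'=k$, to $\sD$ at cost $1$;
\item if $s'>k$, to either state at cost $1$.
\end{itemize}
Let $m(\by)$ be the least total cost of a path. We call $|\by|+m(\by)$ the \emph{price} of $\by$.

\begin{lemma}\label{lem:preimage}
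Every nonempty $\by$ has a preimage of length at most $|\by|+m(\by)$. Every preimage has length at least $|\by|+m(\by)-1$.
\end{lemma}

\begin{proof}
Given a path, we build an input. A move with $s'\leq k$, or a move to $\sD$, becomes one run of length $s'$. A move to $\sN$ with $s'>k$ becomes a run of length $s'-1$ followed by two singletons. The channel deletes the first singleton and merges the second into the run. A run that is read in state $\sD$ follows a long run and loses its first symbol. So the output is $\by$, and the number of deletions is at most the cost of the path.

Conversely, let $\bx$ be a preimage. After each run of $\by$, declare the state to be $\sD$ if its last constituent is long and $\sN$ otherwise. Over the binary alphabet, deleting a singleton between two runs merges them. Hence the first constituent of a run of $\by$ has lost a symbol exactly when that run is read in state $\sD$, and $s'$ is the total length of its constituents in $\bx$.

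Several constituents require $s'>k$. So if $s'\leq k$ there is one constituent, and the change of state follows the rules above. If $s'\geq k$, some constituent is long. We obtain a path whose cost is at most the number of long runs of $\bx$, which is at most $|\bx|-|\by|+1$.
\end{proof}

Let $b_n$ be the number of nonempty strings of price at most $n$. If $n'\leq n$, extend an input of length $n'$ by $n-n'$ alternating symbols, starting with the complement of its last symbol. This appends $n-n'$ or $n-n'-1$ symbols to its output, and so $a_{n'}\leq 2a_n$. With Lemma~\ref{lem:preimage}, this gives
\begin{equation}\label{eq:ab}
\frac{b_n}{2n}\leq a_n\leq b_{n+1}.
\end{equation}

\subsection{Counting outputs by price}

After some runs have been read, let $c_{\sN}$ and $c_{\sD}$ be the least costs of reaching the two states. Set $\delta=c_{\sD}-c_{\sN}\in\mathbb{Z}\cup\{\pm\infty\}$, which starts at $+\infty$. The rules of the automaton give the following updates.
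\begin{center}
\begin{tabular}{c|c|c}
\toprule
runlength $s$&new value of $\delta$&increase in price\\
\midrule
$s\leq k-2$&$+\infty$&$s$\\
$s=k-1$&$\delta+1$&$k-1$ if $\delta\geq 0$, and $k$ if $\delta<0$\\
$s=k$&$-\max(\delta,0)$&$k+1$\\
$s\geq k+1$&$0$&$s+1$\\
\bottomrule
\end{tabular}
\end{center}
Give a step that increases the price by $\pi$ the weight $\zeta^\pi$. We exhibit a bounded positive eigenvector, with eigenvalue $1$, of this infinite weighted graph.

We have $P_k(1/2)>0$. We also have $P_k(3/5)<0$, by direct evaluation for $k=2$ and by the bound $P_k(0.6)\leq-0.2(1-0.6^5-0.6^9)+0.6^4$ for $k\geq 3$. Let $\zeta\in(1/2,3/5)$ be any root, and put
\[
\alpha=\zeta^{k-1},\qquad\beta=\zeta^{k+1},\qquad\kappa=1-\frac{\beta}{1-\zeta^{2k-1}},\qquad U=\frac{\beta+\kappa(1-\alpha)}{\alpha(1-\zeta)}.
\]
Then $0<\kappa<1$ and $U>0$. For $0\leq j\leq\infty$, with $\zeta^\infty=0$, define
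\[
F(-j)=U+\zeta^{kj},\qquad F(j)=U+\kappa+(1-\kappa)\zeta^{kj}.
\]
The two definitions agree at $0$, and $U\leq F\leq U+1$.

\begin{lemma}\label{lem:eigen}
For every $\delta$ we have $F(\delta)=\sum_{s\geq 1}\zeta^{\pi}F(\delta')$, where $\delta'$ and $\pi$ are the new value and the increase in price given by the table.
\end{lemma}

\begin{proof}
The first and last rows of the table contribute
\[
H=\frac{\zeta-\alpha}{1-\zeta}\,(U+\kappa)+\frac{\beta\zeta}{1-\zeta}\,(U+1),
\]
whatever the value of $\delta$. We must therefore check that
\begin{align*}
F(-j)&=H+\alpha\zeta F(-j+1)+\beta F(0)&&(j\geq 1),\\
F(j)&=H+\alpha F(j+1)+\beta F(-j)&&(j\geq 0).
\end{align*}
The terms in $\zeta^{kj}$ cancel, because $\alpha\zeta=\zeta^k$ and $(1-\kappa)(1-\alpha\zeta^k)=\beta$. What remains is
\[
U(1-\alpha\zeta)=H+\beta(U+1)\qquad\text{and}\qquad(U+\kappa)(1-\alpha)=H+\beta U.
\]
These two equations are equivalent by the definition of $U$. Multiplying the second by $1-\zeta$ turns it into
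\[
(U+\kappa)(1-2\zeta+\alpha\zeta)=\beta(U+\zeta).
\]
Substituting the value of $U$ and using $\beta=\alpha\zeta^2$, this becomes
\[
\beta(1-2\zeta)+\kappa(1-2\zeta+\beta)=0.
\]
The left-hand side equals $P_k(\zeta)/(1-\zeta^{2k-1})$, which is zero.
\end{proof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:binary}]
By Lemma~\ref{lem:eigen}, the numbers $\zeta^\pi F(\delta')/F(\delta)$ are the transition probabilities of a source of runlengths. The source begins with the runlengths of a given string $\by$ with probability $\Theta(\zeta^{|\by|+m(\by)})$, since the ratios telescope and $F$ is bounded away from $0$ and $\infty$.

Every run increases the price. Distinct runlength sequences with the same price thus correspond to disjoint events, and $b_n=O(\zeta^{-n})$.

For the lower bound, note that the price visits each value at most once, and that it jumps by more than $i$ with probability $O(\zeta^i)$. The probability that it skips the interval $[n-J,n]$ is therefore at most $\sum_{i>J}O(\zeta^i)$, which is below $1/2$ for a suitable constant $J$. So the probabilities of the strings with price in this interval sum to at least $1/2$. Each is $O(\zeta^n)$, and hence $b_n=\Omega(\zeta^{-n})$.

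By \eqref{eq:ab}, $\frac1n\log a_n\to\log(1/\zeta)$. The argument applies to every root of $P_k$ in $(1/2,3/5)$, so this root is unique.
\end{IEEEproof}

\end{document}
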